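# Well-posedness and convergence of the $p$-elastic flow for every $1<p<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^2$-gradient flow of the length-penalized $p$-elastic energy of closed curves in $\mathbb R^n$. For every $1<p<\infty$ and every immersed initial curve in $W^{2,p}$, we prove that there is a global weak solution and that it is unique up to reparametrization. It regularizes instantly, depends continuously on the data, and converges in $C^2$ to a single $p$-elastica. In the plane the convergence is exponential. The proofs rest on a semiconvexity estimate adapted to the degeneracy of the equation, and on a Łojasiewicz inequality that also holds at critical points where the energy is not analytic.

## 1. Introduction

Fix $n\ge2$, $1<p<\infty$ and $\lambda>0$. Put $q=p/(p-1)$ and $\mathbb T=\mathbb R/\mathbb Z$. A *curve* is an immersion $\gamma\in W^{2,p}(\mathbb T;\mathbb R^n)$. Reparametrizations are by orientation-preserving $W^{2,p}$ diffeomorphisms. A prime denotes $\partial_x$, and a subscript $s$ denotes the arclength derivative. We write $T=\gamma_s$, $\kappa=T_s$, $v^\perp=v-(v\cdot T)T$, and $L$ for the length. The energy is
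$$E(\gamma)=\frac1p\int|\kappa|^p\,ds+\lambda L .$$

If there is $G\in L^2$ with $DE(\gamma)\eta=\int G\cdot\eta\,ds$ for all $\eta\in W^{2,p}$, we call $G$ the *gradient* and put $g(\gamma)=\|G\|_{L^2(ds)}$. Otherwise we put $g(\gamma)=\infty$. A curve with $g=0$ is a *$p$-elastica*. The $p$-elastic flow is
$$(\partial_t\gamma)^\perp=-G,\qquad\text{where formally}\quad G=\nabla_s^2\big(|\kappa|^{p-2}\kappa\big)+\tfrac1q|\kappa|^p\kappa-\lambda\kappa. \tag{1.1}$$
At zeros of the curvature this fourth-order equation is degenerate if $p>2$ and singular if $p<2$.

A *path* is a family of curves $\gamma(t)$ belonging to $L^\infty(I;W^{2,p})\cap H^1(I;L^2)$ for each compact time interval $I$ in its domain. We always use the representative that is continuous in $C^1$, and require it to be immersed at all times. A *weak solution* is a path satisfying (1.1) for a.e. $t$. This is the weak formulation of [3]. No energy inequality is assumed.

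### Previous results

For $p=2$, Dziuk, Kuwert and Schätzle [4] proved global existence and subconvergence for smooth data. Mantegazza and Pozzetta [8] proved full convergence. For other exponents the best results known to me are the following.

* Okabe and Wheeler [11] constructed global weak solutions of a constant-speed variant of (1.1) for $n=2$ and $p\ge2$. They obtained uniqueness and subconvergence only for $p=2$, and raised both questions for $p>2$.
* Blatt, Hopper and Vorderobermeier [2, 3] constructed global weak solutions of (1.1) for $p\ge2$. These converge along a sequence of times after translation. They call full convergence "a completely open problem" [3, Section 2].
* Pozzetta [12] proved convergence for $p>2$ under the assumption that the solution is smooth and subconverges smoothly to a critical point with nowhere vanishing curvature. He lists the range $p<2$ as open.

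The flow studied in [10] is a different, second-order equation. I know of no uniqueness theorem for weak solutions of (1.1) with $p\ne2$, and of no general existence theorem for $p<2$.

### New results

**Theorem A (well-posedness).** *Let $\gamma_0$ be any curve, and let $E(\gamma_0)\le M$.*

1. *There is a weak solution on $[0,\infty)$ with $\gamma(0)=\gamma_0$. Any two weak solutions starting at $\gamma_0$ agree up to reparametrization whenever both are defined.*
2. *For all $t\geq 0$, $\;E(\gamma(t))+\int_0^tg(\gamma(r))^2\,dr=E(\gamma_0)$.*
3. *For every $t>0$, $\;g(\gamma(t))\le C(n,p,\lambda,M)\max\{1,t^{-1/2}\}$. In arclength parametrization $\gamma(t)\in C^{2,\alpha}$, where $\alpha=\min\{1,\frac1{p-1}\}$.*
4. *If $\gamma_0^j\rightharpoonup\gamma_0$ weakly in $W^{2,p}$, then the corresponding solutions satisfy $\gamma^j(t)\to\gamma(t)$ in $C^2$ for every $t>0$, after reparametrization.*

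For $p>2$ the exponent $\alpha$ is optimal, because the stationary figure-eight has $|\kappa|\simeq|s|^{1/(p-1)}$ near an inflection point $s=0$.

**Theorem B (gradient inequality).** *For each $E_*>0$ there are $C,\delta>0$ and $\vartheta\in(0,\frac12]$ such that every curve with $|E(\gamma)-E_*|\le\delta$ satisfies*
$$|E(\gamma)-E_*|^{1-\vartheta}\le C\,g(\gamma).$$
*If $n=2$, one can take $\vartheta=\frac12$.*

**Theorem C (convergence).** *For every global weak solution there are a $p$-elastica $\gamma_\infty$, constants $C,\delta>0$, and reparametrizations $\hat\gamma(t)$ of $\gamma(t)$ such that*
$$\|\hat\gamma(t)-\gamma_\infty\|_{C^2}\le Ct^{-\delta}\quad\text{for all large }t.$$
*If $\gamma_\infty$ is planar, the bound improves to $Ce^{-\delta t}$. If $n=2$ and $\gamma_0$ has turning number $\omega$, the limit is the $|\omega|$-fold circle of radius $(q\lambda)^{-1/p}$ when $\omega\ne0$, and a possibly multiply covered figure-eight when $\omega=0$.*

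The constant-speed equation of [11] differs from (1.1) by a nonlocal term (see Section 8). We also answer the convergence question for that equation.

**Theorem D.** *Let $n=2$ and $p\ge2$. Every global weak solution in the sense of [11] satisfies*
$$E(\gamma(t))+\int_0^t\!\!\int|\partial_t\gamma|^2\,ds\,dr=E(\gamma_0)\quad\text{for all }t\geq 0.$$
*It converges exponentially in $W^{2,p}$ to a $p$-elastica, without translation or reparametrization.*

I do not claim uniqueness for this nonlocal variant when $p>2$.

There are two main difficulties. First, for $p>2$ convexity controls the difference $w$ of two solutions only through $\int|\kappa|^{p-2}|w''|^2+|w'|^2$. The weighted estimate (2.5) shows that this is enough. Second, the Łojasiewicz–Simon theory [13] does not apply at inflection points. We show instead that the figure-eight and all its coverings are nondegenerate in every codimension.

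Throughout, $\|\cdot\|$ is the $L^2(dx)$ norm and $\|\cdot\|_r$ is the $L^r$ norm. Constants may depend on $n,p,\lambda$.

## 2. Curves with square-integrable gradient

By the inequalities of Fenchel and Hölder, a bound on $E$ bounds $L$ above and away from zero. Put
$$m=|\kappa|^{p-2}\kappa,\qquad \beta=\lambda-\tfrac{2p-1}p|m|^q,\qquad h=1+g(\gamma).$$
Then $|m|^q=|\kappa|^p$ and $\kappa=|m|^{q-2}m$. The first variation is
$$DE(\gamma)\eta=\int\big(m\cdot\eta_{ss}+\beta\,T\cdot\eta_s\big)\,ds. \tag{2.1}$$

**Lemma 2.1.** *Let $E(\gamma)\le M$ and $g(\gamma)<\infty$. Then $m\in W^{2,2}$ as a function of arclength, and the force $F=m_s-\beta T$ satisfies*
$$T_s=|m|^{q-2}m,\qquad m_s=F+\beta T,\qquad F_s=G, \tag{2.2}$$
$$\tfrac1q|m|^q=\lambda+F\cdot T,\qquad G\cdot T=0. \tag{2.3}$$
*With $C=C(M)$,*
$$\|F\|_{W^{1,2}}\le Ch,\qquad \|\kappa\|_\infty\le Ch^{2/(5p-2)}. \tag{2.4}$$
*If $p>2$, then also*
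$$\int\big(|\kappa|^{p+2}+|\kappa|^{2-p}|m_s|^2\big)\,ds\le Ch. \tag{2.5}$$
*The last integrand is taken to be zero on $\{\kappa=0\}$, where $m_s=0$ a.e.*

*Proof.* By (2.1), $F_s=G$ in distributions. Hence $F\in W^{1,2}$ and $m\in W^{1,1}$. Bootstrapping in (2.2) gives $T,m,\beta\in C^1$ and $m\in W^{2,2}$. Differentiating $m\cdot T=0$ gives the first identity in (2.3), and differentiating that gives the second. The bound on $F$ follows from $\int F\,ds=-\int\beta T\,ds$.

On an arc of length $\ell\le L$, the function $m$ differs from an affine function by at most $g\ell^{3/2}+\|\beta\|_1$. Comparing the $L^\infty$ and $L^q$ norms of affine functions, and using $\|m\|_q\le C$, we get
$$\|m\|_\infty\le C\big(\ell^{-1/q}+h\ell^{3/2}+1\big).$$
The choice $\ell=Lh^{-2p/(5p-2)}$ proves (2.4).

Let $p>2$. Then $\int|\kappa|^{p+2}\,ds\le C\|\kappa\|_\infty^2\le Ch$. The field $k_\varepsilon=(|m|^2+\varepsilon)^{(q-2)/2}m$ is normal and satisfies $|k_\varepsilon|\le|\kappa|$. Therefore
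$$(q-1)\int(|m|^2+\varepsilon)^{\frac{q-2}2}|m_s|^2\,ds\le\int(k_\varepsilon)_s\cdot m_s\,ds=-\int k_\varepsilon\cdot(G+\beta\kappa)\,ds\le Ch.$$
Let $\varepsilon\downarrow0$ and use $|m|^{q-2}=|\kappa|^{2-p}$. ∎

In particular, a bound on $E+g$ bounds $m$ in $C^1$ and $\kappa$ in $C^{0,\alpha}$.

**Lemma 2.2.** *Let curves $\gamma_j$ converge in $C^1$ to a curve $\gamma$, with $E(\gamma_j)+g(\gamma_j)$ bounded. Then $g(\gamma)\le\liminf g(\gamma_j)$, and $\kappa_j,m_j,F_j$ converge uniformly to $\kappa,m,F$. Consequently $E(\gamma_j)\to E(\gamma)$, and $DE(\gamma_j)\eta\to DE(\gamma)\eta$ for each $\eta$.*

*Proof.* By Lemma 2.1, $T_j,m_j,F_j$ are bounded in $W^{1,2}$. Along subsequences they converge uniformly and $G_j$ converges weakly. Passing to the limit in (2.2) identifies the limits. Finally, $DE(\gamma_j)\eta=-\int F_j\cdot\eta'\,dx$. ∎

## 3. Normal graphs

Let $\sigma$ be a smooth closed immersed curve with unit tangent $\tau$. A *graph* over $\sigma$ is a curve with $(\gamma-\sigma)\cdot\tau=0$ and $\gamma'\cdot\tau>0$. A *chart* is a set
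$$\mathcal K(\sigma,R)=\{\text{graphs over }\sigma:\ \gamma'\cdot\tau\ge1/R,\ \|\gamma\|_{W^{2,p}}\le R\}.$$
A chart is convex and compact in $C^1$. Thus two of its elements that are close in $L^2$ are close in $C^1$, uniformly over the chart. With
$$A(\xi)=|\xi|^{\frac1p-2}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad Y=A(\gamma')\gamma''=|\gamma'|^{1/p}\kappa,$$
we have $E=\int(\frac1p|Y|^p+\lambda|\gamma'|)\,dx$. So $E$ is bounded and lower semicontinuous on each chart.

For a graph, $\gamma''\cdot\tau$ is a smooth function of $(x,\gamma,\gamma')$, and
$$\gamma''=|\gamma'|^2\kappa+\frac{\gamma''\cdot\tau-|\gamma'|^2\kappa\cdot\tau}{T\cdot\tau}\,T. \tag{3.1}$$
Hence a family of graphs that is bounded in $C^1$ and has $\gamma'\cdot\tau\ge c>0$ satisfies
$$|\gamma''|\le C(1+|\kappa|). \tag{3.2}$$
If its energy is bounded, such a family lies in one chart. By (3.1), a bound on $g$ within a chart gives a bound in $C^{2,\alpha}$.

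Let $\gamma$ lie in a chart. Every vector satisfies $|v|\le C(|v^\perp|+|v\cdot\tau|)$. If $w\cdot\tau=0$, differentiating this relation therefore gives
$$|w|\le C|w^\perp|,\quad |w'|\le C\big(|(w')^\perp|+|w|\big),\quad |w''|\le C\big(|(w'')^\perp|+|w'|+|w|\big). \tag{3.3}$$

**Lemma 3.1.** *For each curve $\gamma_0$ there are a smooth curve $\sigma$ and an open $C^1$-ball $\mathcal B$ about $\gamma_0$ with the following properties.*

1. *Every curve $\gamma\in\mathcal B$ has a reparametrization $\hat\gamma=\gamma\circ\phi_\gamma$ that is a graph over $\sigma$. For each $M$, those with $E\le M$ lie in one chart.*
2. *$\|\hat\gamma_1-\hat\gamma_2\|\le C\|\gamma_1-\gamma_2\|$.*
3. *If $\gamma(t)$ is a path in $\mathcal B$, then $\hat\gamma(t)$ is a path and $(\partial_t\hat\gamma)^\perp=(\partial_t\gamma)^\perp\circ\phi_\gamma$.*

*Proof.* Let $\sigma$ be an even mollification of $\gamma_0$ at a small scale $\rho$, and put $\varepsilon=\rho^{1/q}$. Since $\gamma_0\in C^{1,1/q}$,
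$$|\sigma-\gamma_0|\le C\rho\varepsilon,\qquad |\sigma'-\gamma_0'|\le C\varepsilon,\qquad |\tau'|\le C\varepsilon/\rho.$$
Let $\mathcal B$ have radius $\rho\varepsilon$. For $\gamma\in\mathcal B$ and $|y-x|\le\rho$, the function $\Psi(x,y)=(\gamma(y)-\sigma(x))\cdot\tau(x)$ satisfies
$$\Psi(x,x)=O(\rho\varepsilon),\qquad \Psi_y=|\gamma_0'(x)|+O(\varepsilon),\qquad \Psi_x=-|\gamma_0'(x)|+O(\varepsilon).$$
For small $\rho$ it has a unique zero $y=\phi_\gamma(x)$ in this range. The derivative $\phi_\gamma'=-\Psi_x/\Psi_y$ belongs to $W^{1,p}$ and takes values in $[\frac12,2]$. Together with (3.2), this proves (1).

The lower bound on $\Psi_y$ gives $|\phi_{\gamma_1}-\phi_{\gamma_2}|\le C|\gamma_1-\gamma_2|\circ\phi_{\gamma_1}$. This proves (2). It also shows that, along a path, $\phi_\gamma$ and $\hat\gamma$ are $H^1$ in time with values in $L^2$. Since $\gamma'$ is jointly continuous, difference quotients give $\partial_t\hat\gamma=(\partial_t\gamma)\circ\phi_\gamma+(\partial_t\phi_\gamma)\,\gamma'\circ\phi_\gamma$. This proves (3). ∎

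## 4. Semiconvexity

Fix a chart $\mathcal K$, on which all constants in this section may depend. Let $\gamma$ and $\tilde\gamma=\gamma+w$ belong to $\mathcal K$, with $g(\gamma)<\infty$. The quantities $\kappa,m,G,h$ refer to $\gamma$. Define
$$\mathcal D=\mathcal D_\gamma(w)=\begin{cases}\|w\|_{W^{2,p}}^2,&p\le2,\\[2pt] \int\big(|\kappa|^{p-2}|w''|^2+|w'|^2+|w|^2\big)\,dx,&p>2.\end{cases}$$
Call a quantity *negligible* if, for every $\varepsilon>0$, its absolute value is at most
$$\varepsilon\mathcal D+C_\varepsilon h^2\|w\|^2,$$
with $C_\varepsilon$ independent of $\gamma$ and $w$. If $U\ge0$ is negligible, so is $\sqrt{U\mathcal D}$.

**Lemma 4.1.** *For $p\le2$ the following are negligible:*
$$h\|w\|\,\|w\|_{C^1},\qquad \|w\|_{C^1}\|w\|_{W^{2,p}},\qquad h^{4/3}\|w\|_\infty^2.$$
*For $p>2$ the following are negligible:*
$$h\|w\|_\infty^2,\qquad \int|\kappa|^r|w'|^2\ \ (0<r\le p),\qquad \int|\kappa|^{p-1}|w'||w''|,$$
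$$\int|m'||w|\big(|w''|+(1+|\kappa|)|w'|\big),\qquad \int\big(|\kappa|+|\kappa|^{p+1}\big)|w||w'|.$$

*Proof.* For $p\le2$, use Young's inequality together with
$$\|w\|_{C^1}\le\varepsilon\|w\|_{W^{2,p}}+C_\varepsilon\|w\|,\qquad \|w\|_\infty^3\le C\|w\|^2\|w\|_{C^1}.$$

Let $p>2$. The first quantity is negligible because $\|w\|_\infty^2\le C\|w\|\sqrt{\mathcal D}$. By (2.5), so is
$$U=\int\big(|\kappa|^{p+2}+|\kappa|^{2-p}|m'|^2\big)|w|^2.$$
Put $Z=\int|\kappa|^p|w'|^2$. Since $(|\kappa|^p)'=q\,\kappa\cdot m'$, integration by parts gives
$$Z=-\int|\kappa|^p\,w\cdot w''-q\int(\kappa\cdot m')\,w\cdot w'\le\sqrt{U\mathcal D}+q\sqrt{UZ}.$$
Hence $Z\le2\sqrt{U\mathcal D}+q^2U$ is negligible. The inequality $|\kappa|^r\le\varepsilon+C_\varepsilon|\kappa|^p$ now handles the second quantity. By Cauchy–Schwarz, the remaining three are bounded respectively by
$$\sqrt{Z\mathcal D},\qquad C\sqrt{U(\mathcal D+Z)},\qquad C\|w\|_\infty\sqrt{\mathcal D}+\sqrt{UZ}.\qquad ∎$$

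**Proposition 4.2.** *There are $c,C>0$ such that*
$$E(\gamma+w)\ge E(\gamma)+\int G\cdot w\,ds+c\,\mathcal D_\gamma(w)-Ch^2\|w\|^2. \tag{4.1}$$

*Proof.* With $\tilde Y=A(\tilde\gamma')\tilde\gamma''$ we have
$$\tilde Y-Y=A(\tilde\gamma')w''+\big(A(\tilde\gamma')-A(\gamma')\big)\gamma''.$$
By (3.2), this differs from its linearization in $w$ by at most $C(|w'||w''|+(1+|\kappa|)|w'|^2)$. By (3.3) for $\tilde\gamma$, it also gives
$$|w''|\le C\big(|\tilde Y-Y|+(1+|\kappa|)|w'|+|w|\big). \tag{4.2}$$
We use the elementary convexity inequalities
$$B:=\tfrac1p|\tilde Y|^p-\tfrac1p|Y|^p-|Y|^{p-2}Y\cdot(\tilde Y-Y)\ge c\,(|Y|+|\tilde Y|)^{p-2}|\tilde Y-Y|^2 \tag{4.3}$$
and $|\tilde\gamma'|-|\gamma'|-T\cdot w'\ge|(w')^\perp|^2/(2|\tilde\gamma'|)$. Together with (3.3), they yield
$$E(\tilde\gamma)-E(\gamma)-DE(\gamma)w\ge\int B+c\|w'\|^2-C\|w\|^2-C\int|\kappa|^{p-1}\big(|w'||w''|+(1+|\kappa|)|w'|^2\big).$$
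The last integral is negligible by Lemma 4.1. For $p\le2$, note that it is at most $C\|w\|_{C^1}\|w\|_{W^{2,p}}$.

It remains to show that $\mathcal D\le C(\int B+\|w'\|^2)$ up to a negligible term. For $p>2$, square (4.2), multiply by $|\kappa|^{p-2}$, and use (4.3) and Lemma 4.1. For $p\le2$, Hölder's inequality and (4.3) give $\|\tilde Y-Y\|_p^2\le C\int B$. Then (4.2) gives $\mathcal D\le C\int B+C\|w\|_{C^1}^2$. ∎

The next lemma controls the dependence of the $L^2(ds)$ metric on the curve.

**Lemma 4.3.** *Let $\Theta(x,\xi,\tilde\xi)$ be a fixed family of trilinear forms, smooth where $\xi\cdot\tau(x)>0$ and $\tilde\xi\cdot\tau(x)>0$. Then the following are negligible:*
$$\int\Theta(x,\gamma',\tilde\gamma')[G,w,w']\,dx,\qquad \int|G|(1+|\kappa|)|w|^2\,dx.$$

*Proof.* The second integral is at most $Ch(1+\|\kappa\|)\|w\|_\infty^2$. If $p>2$, then $\|\kappa\|\le C$. If $p\le2$, then $\|\kappa\|^2\le\|\kappa\|_1\|\kappa\|_\infty\le Ch^{2/3}$ by (2.4). In both cases Lemma 4.1 applies.

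For $p\le2$ the first integral is at most $Ch\|w\|\|w\|_{C^1}$, which is negligible. Let $p>2$ and put $\Theta_1=\Theta(x,\gamma',\tilde\gamma')/|\gamma'|$. Then $\Theta_1$ and $w'$ are bounded, and $|\Theta_1'|\le C(1+|\kappa|+|w''|)$. Substitute $|\gamma'|G=(m_s)'-(\beta T)'$. Since
$$|(\beta T)'|\le C\big(|\kappa||m'|+|\kappa|+|\kappa|^{p+1}\big),$$
the contribution of $(\beta T)'$ is negligible. The other contribution equals
$$-\int\Theta_1'[m_s,w,w']-\int\Theta_1[m_s,w,w'']-\int\Theta_1[m_s,w',w'].$$
The first two terms are bounded by $C\int|m'||w|(|w''|+(1+|\kappa|)|w'|)$. In the third, write $m_s=m'/|\gamma'|$ and integrate by parts again. This bounds it by
$$C\int|\kappa|^{p-1}\big(|w'||w''|+(1+|\kappa|)|w'|^2\big).$$
All these quantities are negligible by Lemma 4.1. ∎

**Lemma 4.4 (chain rule).** *Let $\gamma(t)$ be a path on a compact interval $I$, with $g(\gamma(\cdot))\in L^2(I)$. Then $E(\gamma(\cdot))$ is absolutely continuous on $I$, and its derivative is $\int G\cdot\partial_t\gamma\,ds$ a.e.*

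*Proof.* The claim is local in time, and the endpoints of $I$ can be made interior by reflection. By Lemma 3.1 and $G\cdot T=0$, we may assume that the path lies in a chart $\mathcal K$. There
$$E(\gamma)-E(\gamma+w)\le Ch\|w\|.$$
This follows from (4.1) if $h\|w\|\le1$, and from the boundedness of $E$ otherwise. So the global slope $\mathfrak l(\gamma)=\sup_{\tilde\gamma\ne\gamma}(E(\gamma)-E(\tilde\gamma))^+/\|\gamma-\tilde\gamma\|$ of $E$ on $\mathcal K$ is at most $Ch$.

By [1, Theorem 1.2.5], the global slope of a lower semicontinuous function on a complete metric space is a strong upper gradient. That is,
$$|E(\gamma(t_2))-E(\gamma(t_1))|\le\int_{t_1}^{t_2}\mathfrak l(\gamma)\,\|\partial_t\gamma\|\,dt.$$
This proves absolute continuity. To find the derivative, apply (4.1) with $w=\gamma(t\pm\varepsilon)-\gamma(t)$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. ∎

## 5. Proof of Theorem A

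Put $Q(\xi)=|\xi|I-\xi\otimes\xi/|\xi|$, so that $Q(\gamma')v=|\gamma'|v^\perp$. Every weak solution has $g\in L^2$ on compact time intervals. Hence Lemma 4.4 already proves part (2) for every weak solution.

**Proposition 5.1 (stability).** *Let $\gamma_1,\gamma_2$ be weak solutions with values in one chart, and let $h_i=1+g(\gamma_i)$. Then, for $r\le t$,*
$$\|\gamma_2(t)-\gamma_1(t)\|\le C\exp\Big(C\int_r^t(h_1^2+h_2^2)\Big)\|\gamma_2(r)-\gamma_1(r)\|,$$
*where $C$ depends only on the chart.*

*Proof.* Put $w=\gamma_2-\gamma_1$, $v_i=\partial_t\gamma_i$ and $Q_i=Q(\gamma_i')$. Since $v_i\cdot\tau=0$,
$$v_i=-G_i+\frac{G_i\cdot\tau}{T_i\cdot\tau}\,T_i,\qquad \int Q_iv_i\cdot w\,dx=-DE(\gamma_i)w. \tag{5.1}$$
By (3.3), $\mathcal N=\int Q_1w\cdot w\,dx$ is comparable to $\|w\|^2$. It is absolutely continuous in time, with
$$\frac12\frac{d\mathcal N}{dt}=DE(\gamma_1)w-DE(\gamma_2)w+\int(Q_1-Q_2)v_2\cdot w\,dx-\frac12\sum_k\int v_1^k\,\big(\partial_kQ(\gamma_1')w\cdot w\big)'\,dx.$$
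To justify this formula, mollify $\gamma_1$ in $x$ inside $Q_1$, differentiate in $t$, and integrate by parts in $x$. One can pass to the limit in the time-integrated identity because $w$ and $w'$ are bounded, while $v_1$ and $\gamma_1''$ are square integrable in space-time by (2.4) and (3.2).

Applying (4.1) at $\gamma_1$ and at $\gamma_2$ and adding gives
$$DE(\gamma_1)w-DE(\gamma_2)w\le-c\big(\mathcal D_{\gamma_1}(w)+\mathcal D_{\gamma_2}(w)\big)+C(h_1^2+h_2^2)\|w\|^2.$$
We have $Q_2-Q_1=\int_0^1DQ(\gamma_1'+zw')w'\,dz$. So by (5.1) and Lemma 4.3, the first integral in the formula for $d\mathcal N/dt$ is negligible with base curve $\gamma_2$. By (5.1), (3.2) and Lemma 4.3, the last term is negligible with base curve $\gamma_1$. Therefore $d\mathcal N/dt\le C(h_1^2+h_2^2)\mathcal N$, and Gronwall's lemma applies. ∎

For existence we use the minimizing movement scheme of [2]. Given $\mathcal K=\mathcal K(\sigma,R)$ and $\gamma_0\in\mathcal K$, let $\mathcal S(\gamma_0)$ be the set of graphs with $\|\gamma-\gamma_0\|_{C^1}\le1/(2R)$. By (3.2), there is a chart $\mathcal K^+$ over $\sigma$ that contains $\mathcal S(\gamma_0)\cap\{E\le E(\gamma_0)\}$ for all $\gamma_0\in\mathcal K$.

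**Lemma 5.2.** *There is $t_1=t_1(\mathcal K)>0$ such that each $\gamma_0\in\mathcal K$ is the initial value of a weak solution $[0,t_1]\to\mathcal K^+$.*

*Proof.* For a time step $\Delta>0$, let $\gamma_{k+1}$ minimize
$$E(\gamma)+\frac1{2\Delta}\int Q(\gamma_k')(\gamma-\gamma_k)\cdot(\gamma-\gamma_k)\,dx$$
over $\mathcal S(\gamma_0)$. Minimizers exist by the compactness of $\mathcal K^+$ and lower semicontinuity. Put $v_k=(\gamma_{k+1}-\gamma_k)/\Delta$. Comparison with $\gamma_k$ and (3.3) give
$$E(\gamma_{k+1})\le E(\gamma_k),\qquad \sum_k\Delta\|v_k\|^2\le C,\qquad \|\gamma_k-\gamma_l\|\le C\sqrt{|k-l|\Delta}.$$
So there is $t_1(\mathcal K)>0$ such that the $C^1$ constraint is inactive as long as $(k+1)\Delta\le2t_1$.

Let $\eta$ be any smooth field. By the implicit function theorem, as in Lemma 3.1, the curve $\gamma_{k+1}+\varepsilon\eta$ can be reparametrized as a graph for small $|\varepsilon|$. This graph tends to $\gamma_{k+1}$ in $C^1$. Its $\varepsilon$-derivative at $0$, in the uniform norm, is $\eta-\frac{\eta\cdot\tau}{T_{k+1}\cdot\tau}T_{k+1}$. Minimality and the invariance of $E$ give
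$$DE(\gamma_{k+1})\eta=-\int Q(\gamma_k')v_k\cdot\Big(\eta-\frac{\eta\cdot\tau}{T_{k+1}\cdot\tau}T_{k+1}\Big)dx. \tag{5.2}$$
In particular $g(\gamma_{k+1})\le C\|v_k\|$.

Let $\gamma^\Delta=\gamma_{k+1}$ and $v^\Delta=v_k$ on $(k\Delta,(k+1)\Delta]$. Along a sequence $\Delta\to0$, the maps $\gamma^\Delta$ converge in $C^1$, uniformly in $t$, to a path $\gamma$ in $\mathcal K^+$. Moreover $v^\Delta\rightharpoonup\partial_t\gamma$ in $L^2$ of space-time. The right side of (5.2) then converges weakly in $L^2(0,t_1)$ to $-\int(\partial_t\gamma)^\perp\cdot\eta\,ds$.

The left side is uniformly bounded. For each $K>0$, Lemma 2.2 shows that
$$\mathbf 1_{\{g(\gamma^\Delta(t))\le K\}}\big(DE(\gamma^\Delta(t))\eta-DE(\gamma(t))\eta\big)\to0\quad\text{for every }t.$$
The set of times with $g(\gamma^\Delta)>K$ has measure at most $C/K^2$. So the left side converges to $DE(\gamma)\eta$ in $L^1(0,t_1)$. Taking $\eta$ in a countable dense set proves (1.1). ∎

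*Global existence.* The constant-speed curves with $E\le M$ that start at the origin form a compact subset of $C^1$. Cover it by finitely many balls $\mathcal B_i$ from Lemma 3.1, and let $\mathcal K_i$ be the corresponding charts for the energy bound $M$. Every curve with $E\le M$ lies in some $\mathcal K_i$ after translation and reparametrization.

Apply Lemma 5.2 and undo this time-independent change. This gives a solution for a time $t_1=t_1(M)$. The energy does not increase, so the construction can be repeated indefinitely.

*Uniqueness.* Suppose two solutions agree up to reparametrization at some time. After a fixed reparametrization of one of them, they are equal at that time. By Lemma 3.1 and Proposition 5.1, they agree up to reparametrization for a short time afterwards.

The set of times at which they agree is also closed. Indeed, their constant-speed parametrizations are continuous in $t$, and agreement means that these differ by a rotation of $\mathbb T$. This proves (1).

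*Smoothing.* By uniqueness, on any time interval of length $t_1$ we may assume that the solution lies in some $\mathcal K_i^+$. There $\|\partial_t\gamma\|$ is comparable to $g$, by (5.1). Apply Proposition 5.1 to $\gamma(\cdot)$ and $\gamma(\cdot+\varepsilon)$, use (2), divide by $\varepsilon$, and let $\varepsilon\to0$. This gives $g(\gamma(t))\le Cg(\gamma(r))$ for a.e. $r<t$ in the interval. Squaring and averaging over $r$, we get
$$g(\gamma(t))^2\le CM/\min\{t,t_1\}$$
for a.e. $t$. By Lemma 2.2 this holds for all $t>0$. Together with Lemma 2.1, this proves (3).

*Continuous dependence.* The curves $\gamma_0^j$ converge in $C^1$ and have bounded energy; enlarge $M$ accordingly. After one common translation and reparametrization, $\gamma_0$ and all but finitely many $\gamma_0^j$ lie in one $\mathcal B_i$. By Lemma 3.1 and Proposition 5.1, the corresponding graph solutions converge on $[0,t_1]$ in $L^2$, hence in $C^1$. At each positive time they are bounded in $C^{2,\alpha}$ by (3), so they converge in $C^2$. Iterating proves (4). ∎

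## 6. The gradient inequality

### 6.1 Critical points

For a $p$-elastica the force $F$ is constant. The next lemma follows from the classification results of [14, 9, 6]. We include a short proof. Non-planar closed $p$-elasticae do exist for every $p$ [5].

**Lemma 6.1.** *If the curvature of a $p$-elastica vanishes somewhere, then the curve is planar and $|F|>\lambda$. A planar $p$-elastica with nowhere vanishing curvature has $|F|<\lambda$.*

*Proof.* Suppose $m$ has a zero. There $F\cdot T=-\lambda$, so $a:=|F|\ge\lambda$. By (2.2), the trivector $T\wedge m\wedge F$ is constant, and hence zero.

On a component $J$ of $\{m\ne0\}$, the plane $\operatorname{span}(T,m)$ therefore contains $F$. It then contains $T_s$ and $m_s$, so it is constant on $J$. The angle $\theta$ from $F$ to $T$ in this plane satisfies $|\theta_s|^p=q(\lambda+a\cos\theta)$. It runs monotonically through a whole component of $\{\lambda+a\cos\theta>0\}$.

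If $a=\lambda$, then
$$\int_JF\cdot T\,ds=\lambda\int_{-\pi}^\pi\frac{\cos\theta\,d\theta}{(q\lambda(1+\cos\theta))^{1/p}}<0,$$
because the weight is strictly decreasing in $\cos\theta$. Also $F\cdot T=-\lambda$ on $\{m=0\}$. This contradicts $\int T\,ds=0$.

So $a>\lambda$, and at zeros of $m$ we have $|m_s|^2=a^2-\lambda^2>0$. There are thus finitely many zeros. The planes of two adjacent arcs both equal $\operatorname{span}(T,F)$ at their common endpoint. Hence the curve is planar.

For the last assertion, $T$ takes every direction in the plane of the curve, and $\lambda+F\cdot T>0$. ∎

As in Kirchhoff's classical analogy, planar solutions of (2.2) with $F=ae_1$ are described by a pendulum. For $a>-\lambda$ with $a\ne\lambda$, consider
$$\theta_s=|\mu|^{q-2}\mu,\qquad \mu_s=-a\sin\theta,\qquad \theta(0)=0,\qquad \mu(0)=\mu_0:=(q(\lambda+a))^{1/q}.$$
Then $\frac1q|\mu|^q=\lambda+a\cos\theta$, and
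$$y_a=(T,m)=\big(\cos\theta\,e_1+\sin\theta\,e_2,\ \ \mu(-\sin\theta\,e_1+\cos\theta\,e_2)\big)$$
solves (2.2) with $F=ae_1$. For $|a|<\lambda$ the pendulum rotates. For $a>\lambda$ it swings between $\pm\theta_a$, where $\theta_a=\arccos(-\lambda/a)\in(\frac\pi2,\pi)$. Let $P(a)$ be the least period of $y_a$, and put $X(a)=\int_0^{P(a)}\cos\theta\,ds$.

**Lemma 6.2.** *The functions $P$ and $X$ are smooth, and all zeros of $X$ are simple. They are $a=0$, which gives the circle of radius $(q\lambda)^{-1/p}$, and at most one $a>\lambda$, which gives the figure-eight.*

*Proof.* For $|a|<\lambda$,
$$(P,X)=\int_{-\pi}^\pi(1,\cos\theta)\,\big(q(\lambda+a\cos\theta)\big)^{-1/p}\,d\theta.$$
So $X(0)=0$ and $dX/da<0$. For $a>\lambda$, put $k^2=(1+\lambda/a)/2$ and substitute $\sin(\theta/2)=k\sin\varphi$. This gives
$$(P,X)=\frac{4k}{(q(a+\lambda))^{1/p}}\int_{-\pi/2}^{\pi/2}\frac{(1,\ 1-2k^2\sin^2\varphi)}{\sqrt{1-k^2\sin^2\varphi}}\,(\cos\varphi)^{1-2/p}\,d\varphi.$$
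The weight is integrable, and $z\mapsto(1-2z)/\sqrt{1-z}$ has negative derivative on $[0,1)$. So the integral in $X$ has nonvanishing derivative with respect to $a$. ∎

For $p>2$ the system (2.2) is not Lipschitz. The following comparison estimate holds nevertheless.

**Lemma 6.3.** *Let $a$ range over a compact subset of $(-\lambda,\infty)\setminus\{\lambda\}$, and fix $S>0$. Let $y=(T,m)$ solve the first two equations of (2.2) on $[0,S]$, with a possibly nonconstant $F$ and with $|y|\le K$. Then, with $C$ uniform in $a$,*
$$\sup_{[0,S]}|y-y_a|\le C\Big(|y(0)-y_a(0)|+\sup_{[0,S]}|F-ae_1|\Big).$$

*Proof.* For bounded vectors $m$ and $\bar m\ne0$,
$$\big||m|^{q-2}m-|\bar m|^{q-2}\bar m\big|\le C\big(1+|\bar m|^{q-2}\big)|m-\bar m|.$$
The term $\beta T$ is locally Lipschitz in $y$. By Gronwall's lemma it suffices to bound $\int_0^S|\mu|^{q-2}\,ds$ uniformly.

For $|a|<\lambda$ the function $\mu$ is bounded away from zero. For $a>\lambda$ we have $\mu_s^2=a^2-(\frac1q|\mu|^q-\lambda)^2$, so $|\mu_s|\ge c$ wherever $|\mu|$ is small. The number of zeros in $[0,S]$ is bounded, and $q-2>-1$. This gives the bound. ∎

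The next lemma is the nondegeneracy in directions transverse to the plane.

**Lemma 6.4.** *Let $X(a)=0$ and $L=NP(a)$ with $N\in\mathbb N$. Let $\mu,\beta$ be those of $y_a$. Then the solution of*
$$u_s=|\mu|^{q-2}\nu,\qquad \nu_s=1+\beta u,\qquad u(0)=\nu(0)=0 \tag{6.1}$$
*cannot satisfy $u(L)=\nu(L)=\int_0^Lu\,ds=0$.*

*Proof.* Suppose that it does. If $a=0$, then $\beta$ is constant, and integrating the second equation gives $0=L$.

Let $a>\lambda$. The $e_1$-components of (2.2) show that $(U,V)=(\cos\theta-au,\,-\mu\sin\theta-a\nu)$ solves
$$U_s=|\mu|^{q-2}V,\qquad V_s=\beta U.$$
This solution equals $(1,0)$ at $s=0$ and at $s=L$, so it is $L$-periodic. The $e_2$-components give a second solution $(\sin\theta,\mu\cos\theta)$. Their Wronskian is constant:
$$U\mu\cos\theta-V\sin\theta=\mu_0.$$

Consider the interval between two consecutive zeros of $\mu$, and let $\epsilon=\pm1$ be the sign of $\mu$ on it. The angle $\theta$ runs from $-\epsilon\theta_a$ to $\epsilon\theta_a$. So $\sin\theta$ vanishes only where $\theta=0$, and there the Wronskian gives $U=\epsilon$. Hence $\rho=(U-\epsilon\cos\theta)/\sin\theta$ extends continuously to the whole interval, and
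$$\rho_s=\frac{|\mu|^{q-2}\,(|\mu|-\mu_0)}{\sin^2\theta}\le0.$$
The values of $\epsilon\cot\theta$ at the two endpoints differ by $2\cot\theta_a<0$. Therefore $U/\sin\theta=\rho+\epsilon\cot\theta$ is strictly smaller at each zero of $\mu$ than at the preceding one. This contradicts periodicity. ∎

### 6.2 The local inequality

**Proposition 6.5.** *Let $\gamma_*$ be a constant-speed $p$-elastica. There are $C>0$ and $\vartheta\in(0,\frac12]$ such that*
$$|E(\gamma)-E(\gamma_*)|^{1-\vartheta}\le Cg(\gamma)$$
*for all constant-speed curves $\gamma$ in a $C^2$-neighbourhood of $\gamma_*$. If $\gamma_*$ is planar, one can take $\vartheta=\frac12$.*

*Proof.* Consider constant-speed curves $\gamma_j\to\gamma_*$ in $C^2$ with $g_j=g(\gamma_j)\to0$. By the usual contradiction argument, it suffices to prove $|E(\gamma_j)-E(\gamma_*)|^{1-\vartheta}=O(g_j)$ along a subsequence, with $\vartheta$ depending only on $\gamma_*$.

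**The planar case.** Parametrize $\gamma_j$ periodically by arclength, with $s=0$ at a maximum of $|m_j|$. There $m_j\cdot F_j=0$. After a Euclidean isometry,
$$\gamma_j(0)=0,\qquad T_j(0)=e_1,\qquad m_j(0)=|m_j(0)|e_2,\qquad F_j(0)=a_je_1+b_je_3,$$
with $b_j=0$ if $n=2$. Along a subsequence, the normalized curves converge to a congruent copy of $\gamma_*$, which we again call $\gamma_*$.

By Lemma 2.2 and planarity, $b_j\to0$ and $a_j\to a_*$. By (2.3), $a_*=\max F_*\cdot T_*$, and this is nonnegative because $\int T_*\,ds=0$. Thus $a_*=|F_*|\ne\lambda$ by Lemma 6.1, and $(T_*,m_*)=y_{a_*}$ by Lemma 6.3. Since $\gamma_*$ is closed, $L_*=NP(a_*)$ for some $N\in\mathbb N$, and $X(a_*)=0$. We work on $[0,S]$ with $S=L_*+1$.

*Step 1: $b_j=O(g_j)$.* Otherwise $g_j/b_j\to0$ along a subsequence. The pair $(u_j,\nu_j)=(T_j\cdot e_3,\,m_j\cdot e_3)/b_j$ has zero initial values and solves the linear system
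$$(u_j)_s=|m_j|^{q-2}\nu_j,\qquad (\nu_j)_s=F_j\cdot e_3/b_j+\beta_ju_j.$$
Since $(F_j)_s=G_j$, we have $F_j\cdot e_3/b_j\to1$ uniformly.

By (2.2), $m_j\to m_*$ in $C^1$. Near a zero of $m_*$, one fixed component of $m_j$ has derivative at least $c>0$. So $|m_j|\ge c|s-s_j|$ there, for some $s_j$. Hence the functions $|m_j|^{q-2}$ are equi-integrable and converge in $L^1$ to $|m_*|^{q-2}$.

It follows that $(u_j,\nu_j)$ converges uniformly to the solution of (6.1). Since $\gamma_j$ is closed, $u_j(L_j)=\nu_j(L_j)=\int_0^{L_j}u_j\,ds=0$. In the limit this contradicts Lemma 6.4.

*Step 2: distance to $\gamma_*$.* By (2.3), $(T_j,m_j)(0)=y_{a_j}(0)$. Step 1 and Lemma 6.3 give
$$(T_j,m_j)=y_{a_j}+O(g_j)\quad\text{on }[0,S].$$
As $T_j(L_j)=e_1$, the pendulum with parameter $a_j$ has $\sin\theta(L_j)=O(g_j)$. Its $\sin\theta$ vanishes at $NP(a_j)$ and has derivative bounded below on a neighbourhood of uniform size. Since $L_j-NP(a_j)\to0$, we conclude that $L_j-NP(a_j)=O(g_j)$. Hence
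$$0=\int_0^{L_j}T_j\cdot e_1\,ds=NX(a_j)+O(g_j).$$
By Lemma 6.2, $a_j-a_*=O(g_j)$, and then $L_j-L_*=O(g_j)$. Applying Lemma 6.3 with $a=a_*$ gives $T_j-T_*=O(g_j)$. In constant-speed parametrization on $\mathbb T$, we therefore have $\|\gamma_j-\gamma_*\|=O(g_j)$.

*Step 3: energy.* Lemma 3.1, applied at $\gamma_*$, gives $\|\hat\gamma_j-\hat\gamma_*\|=O(g_j)$. Apply (4.1) once at $\hat\gamma_j$ and once at $\hat\gamma_*$. This yields $|E(\gamma_j)-E(\gamma_*)|=O(g_j^2)$.

**The non-planar case.** By Lemma 6.1, $m_*$ has no zero. We reduce the problem to finite dimensions. Translate all curves so that they start at the origin. For $z=(T_0,m_0,F_0,\ell)\in\mathbb R^{3n+1}$ near $z_*=(T_*(0),m_*(0),F_*,L_*)$, solve
$$\zeta'=\ell T,\qquad T'=\ell|m|^{q-2}m,\qquad m'=\ell(F_0+\beta(m)T)$$
on $[0,1]$, with initial values $(0,T_0,m_0)$. This system is analytic near the reference trajectory.

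Let $\chi$ be the cubic polynomial with
$$\chi(0)=\chi'(0)=0,\qquad \chi(1)=\zeta(1),\qquad \chi'(1)=\zeta'(1)-\zeta'(0).$$
Then $\Gamma_z=\zeta-\chi$ is a closed curve, $\Gamma_{z_*}=\gamma_*$, and $z\mapsto\Gamma_z$ is smooth into $W^{2,\infty}(\mathbb T)$. The function $f(z)=E(\Gamma_z)$ is real analytic near $z_*$, because the curvature does not vanish. By the Łojasiewicz inequality [7], there is $\vartheta\in(0,\frac12]$ such that
$$|f(z)-f(z_*)|^{1-\vartheta}\le C|\nabla f(z)|\quad\text{near }z_*.$$

Put $z_j=(T_j(0),m_j(0),F_j(0),L_j)$, so that $z_j\to z_*$. Since $F_j=F_j(0)+O(g_j)$, Gronwall's lemma shows that the corresponding $\zeta$ is within $O(g_j)$ of $\gamma_j$ in $C^2$. As $\gamma_j$ is closed, also $\chi=O(g_j)$. Thus $\|\Gamma_{z_j}-\gamma_j\|_{W^{2,\infty}}=O(g_j)$.

Near $\gamma_*$ in $W^{2,\infty}$, the functional $E$ has bounded second derivative. Moreover $DE(\gamma_j)=O(g_j)$ in the dual norm. Consequently
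$$|\nabla f(z_j)|=O(g_j),\qquad |f(z_j)-E(\gamma_j)|=O(g_j^2).$$
Hence $|E(\gamma_j)-E(\gamma_*)|\le Cg_j^{1/(1-\vartheta)}+Cg_j^2$, which is the claim. ∎

**Proof of Theorem B.** We may restrict to constant-speed curves starting at the origin. By Lemma 2.2, any such sequence with $E\to E_*$ and $g\to0$ subconverges in $C^2$ to a $p$-elastica of energy $E_*$. In particular, these elasticae form a compact, possibly empty, set.

Cover this set by finitely many neighbourhoods from Proposition 6.5, and take the smallest exponent. For small $\delta$, every curve with $|E-E_*|\le\delta$ and $g\le\delta$ lies in one of these neighbourhoods. For $g>\delta$ the inequality is trivial. ∎

## 7. Proof of Theorem C

We follow the argument of Łojasiewicz and Simon. Let $E_\infty=\lim_{t\to\infty} E(\gamma(t))$ and $H(t)=E(\gamma(t))-E_\infty$. By Theorems A and B, for large $t$,
$$\frac{dH}{dt}=-g^2,\qquad H^{1-\vartheta}\le Cg.$$
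While $H>0$, this gives $\frac d{dt}H\le-cH^{2-2\vartheta}$ and $-\frac d{dt}H^\vartheta\ge cg$. If $H$ vanishes at some time, then $g=0$ afterwards. So $H$ decays at least like a negative power of $t$, and exponentially if $\vartheta=\frac12$. Moreover
$$\int_t^\infty g\,dr\le CH(t)^\vartheta. \tag{7.1}$$

Next we show that the solution eventually stays in one chart. Take $t_0$ large. After one translation and reparametrization, $\gamma(t_0)$ lies in one of the finitely many charts $\mathcal K=\mathcal K_i$ of Section 5. Lemma 5.2, applied to $\mathcal K^+$, continues the solution from any point of $\mathcal K^+$ as a graph $\hat\gamma(t)\in(\mathcal K^+)^+$ for a fixed time.

In that chart $\|\partial_t\hat\gamma\|\le Cg$, so $\|\hat\gamma(t)-\gamma(t_0)\|\le CH(t_0)^\vartheta$. If $t_0$ is large enough, this forces $\hat\gamma(t)\in\mathcal S(\gamma(t_0))$, and hence $\hat\gamma(t)\in\mathcal K^+$. The continuation can therefore be repeated forever. By uniqueness, $\hat\gamma(t)$ is a reparametrization of $\gamma(t)$.

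By (7.1), $\hat\gamma(t)$ has a limit $\gamma_\infty\in\mathcal K^+$, and $\|\hat\gamma(t)-\gamma_\infty\|\le CH(t)^\vartheta$. By Lemma 2.2, $\gamma_\infty$ is a $p$-elastica of energy $E_\infty$. Theorem A(3) and (3.1) bound $\hat\gamma(t)$ in $C^{2,\alpha}$. Interpolation now gives the rate in $C^2$.

If $\gamma_\infty$ is planar, Proposition 6.5 applies to the constant-speed parametrizations for all large $t$, with $\vartheta=\frac12$. The decay is then exponential. For $n=2$, the description of the limit follows from Lemmas 6.1 and 6.2, since the turning number is continuous in $C^1$. ∎

## 8. The constant-speed flow: proof of Theorem D

A weak solution in the sense of [11, Definition 1.1] is in particular a path with $|\gamma'|=L(\gamma)$ that satisfies, for a.e. $t$ and all $\eta\in W^{2,p}$,
$$DE(\gamma)\eta=-L\int v\cdot\big(\eta+\Phi_1(\eta)\gamma'\big)\,dx,\qquad \Phi_1(\eta)=\frac1{L^2}\Big(x\int_0^1\gamma'\cdot\eta'-\int_0^x\gamma'\cdot\eta'\Big).$$
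Here $v=\partial_t\gamma$. Integration by parts gives $\Phi_1(\eta)=\mathcal R\eta+L^{-2}\gamma'(0)\cdot\eta(0)$, where
$$\mathcal R\eta=\frac1{L^2}\Big(\int_0^x\gamma''\cdot\eta-x\int_0^1\gamma''\cdot\eta-\gamma'\cdot\eta\Big).$$
The definition in [11] includes the bound $E\le E(\gamma_0)$. Since $p\ge2$, the operator $\mathcal R$ is therefore bounded on $L^2$, uniformly in time.

So $DE(\gamma)$ is the sum of an $L^2$ function of norm at most $C\|v\|$ and the point mass $-bT(0)\delta_0$, where $b=\int v\cdot\gamma'\,dx$. The force $F$ is then bounded and jumps by $-bT(0)$ at $x=0$. As in Lemma 2.1, $m$ is continuous and $F\cdot T=\frac1q|m|^q-\lambda$. So $F\cdot T$ has no jump, which forces $b=0$ (compare [11, Lemma 4.6]). Thus
$$g(\gamma)\le C\|v\|,\qquad \int G\cdot\eta\,ds=-L\int v\cdot\big(\eta+(\mathcal R\eta)\gamma'\big)\,dx\quad\text{for all }\eta\in L^2. \tag{8.1}$$
Equivalently, $v^\perp=-G+\Lambda\kappa$, where $\Lambda$ is the mean-zero arclength primitive of $v\cdot T$. This is the nonlocal term mentioned in the introduction.

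For every smooth periodic $\psi$, the constant-speed condition gives $\int|\gamma'|^2\psi'\,dx=0$ at all times. Take difference quotients in $t$ and integrate by parts in $x$. This gives $\int(\psi'\gamma')'\cdot v\,dx=0$ for a.e. $t$, that is, $\int(\mathcal Rv)\psi''\,dx=0$. So $\mathcal Rv$ is independent of $x$. Since $b=0$, Lemma 4.4 and (8.1) yield
$$\frac{d}{dt}E(\gamma)=\int G\cdot v\,ds=-L\|v\|^2.$$
This is the energy identity.

Put $H=E(\gamma(t))-\lim_{t\to\infty} E(\gamma(t))$. Theorem B and (8.1) give $H^{1/2}\le C\|v\|$ for a.e. large $t$. As in Section 7, $H$ decays exponentially and $\int_t^\infty\|v\|\,dr\le CH(t)^{1/2}$. Hence $\gamma(t)$ converges exponentially to a curve $\gamma_\infty$ in $L^2$, and by interpolation in $C^1$. By Lemma 2.2, applied along times with $g\to0$, the limit is a $p$-elastica of energy $\lim_{t\to\infty}E(\gamma(t))$.

Finally, (4.3) and one integration by parts give
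$$c\|\gamma''-\gamma_\infty''\|_p^p\le\tfrac1p\|\gamma''\|_p^p-\tfrac1p\|\gamma_\infty''\|_p^p+\int\big(|\gamma_\infty''|^{p-2}\gamma_\infty''\big)'\cdot(\gamma'-\gamma_\infty')\,dx.$$
Since $\frac1p\|\gamma''\|_p^p=L^{2p-1}(E-\lambda L)$, the right side is at most $C(H+\|\gamma-\gamma_\infty\|_{C^1})$. This decays exponentially. ∎
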